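# Spin-orbit interaction changes the order of the dynamical transition in a non-Hermitian quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave packets in non-Hermitian quasicrystals can keep moving even when the eigenstates are localized. We determine the long-time motion in the Aubry-André-Harper chain with asymmetric hopping and Rashba spin-orbit (RSO) interaction, without assuming that any coupling is weak or strong. Without RSO interaction, the spreading velocity jumps at the critical potential $V_c$, and we bound the jump explicitly from below. Any nonzero RSO interaction makes the transition continuous, with a velocity of order $V_c-V$. For almost every phase of the potential, the displacement then grows as $t^{1/2+o(1)}$ at $V_c$ and as $t^{1/3+o(1)}$ at every $V>V_c$. These laws follow from one spectral theorem: in the supercritical almost Mathieu operator with complex hopping, every energy of largest imaginary part is a nondegenerate square-root edge.

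## I. INTRODUCTION

Anderson localization [1] has a deterministic counterpart in the Aubry-André-Harper (AAH) chain, which has a delocalization-localization transition in one dimension [2]. Hatano and Nelson showed that asymmetric hopping competes with localization and produces complex energies [3]. In the AAH chain, this competition moves the critical point to twice the larger hopping amplitude [4].

The dynamics is less well understood. Longhi found that asymmetric hopping makes the spreading velocity discontinuous at the transition [5], and Pei, Fu and Gao reported ballistic spreading at the critical point [6]. In clean and random chains, the drift has been related to the most amplified mode [7].

If localized states have complex energies, a packet can also move by jumps. Such jumps have been observed [8] and described by scaling arguments [9]. The closest work is that of Xing, Chen and Hu [10], who considered a reciprocal AAH chain with a complex potential. They obtained the exponent $1/3$ in the localized regime from simulations and a scaling argument. Its input is a square-root singularity at the top of the spectrum, which they fitted numerically and supported by perturbation theory. Rigorous spectral asymptotics for nonreal coupling are known at frequency $1/N$ with $N\to\infty$ [11], which is a different regime.

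Chakrabarty and Datta [12] added RSO interaction to the asymmetric chain. Their simulations showed that the spectrum stays complex in the localized regime and that the dynamical and spectral transitions coincide. They also reported hyper-diffusion or negative diffusion, followed by a final equilibrium. This leaves open what happens at arbitrarily long times, and whether the RSO interaction changes the nature of the transition.

In this work we answer both questions with proofs. The displacement $\sigma(t)$ behaves as follows.

| | $V<V_c$ | $V=V_c$ | $V>V_c$ |
|---|---|---|---|
| Without RSO | ballistic; velocity stays positive as $V\to V_c$ | not treated | zero velocity |
| With RSO | ballistic; velocity $\asymp V_c-V$ near $V_c$ | $t^{1/2+o(1)}$ | $t^{1/3+o(1)}$ |

To our knowledge, the change in the order of the transition and the critical exponent $1/2$ have not been predicted before. The square-root edge, which is an input in Ref. [10], is proved here for our model at every supercritical coupling.

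Sec. II introduces the model and the spectral theorem. Sec. III presents the dynamics, and Sec. IV concludes. The longer proofs are in the Appendices.

## II. THE SPINFUL NON-RECIPROCAL QUASICRYSTAL

### A. The model and its spin decoupling

On the infinite chain, the Hamiltonian of Ref. [12] is

$$H=(J_R+i\Sigma)S+(J_L-i\Sigma)S^{-1}+V\cos2\pi(\theta+n\alpha),\qquad \Sigma=\alpha_y\sigma_z-\alpha_z\sigma_y, \tag{1}$$

where $(S\psi)_n=\psi_{n-1}$, $0<J_L<J_R$ and $V>0$. We write $\|x\|_{\mathbb T}$ for the distance from $x$ to the integers. Throughout, $\alpha$ is of bounded type, meaning $\|k\alpha\|_{\mathbb T}\ge c/|k|$ for $k\neq0$. This includes the golden mean. The letters $c,C$ denote positive constants that may change from line to line.

The matrix $\Sigma$ has eigenvalues $\pm\lambda$, where $\lambda=(\alpha_y^2+\alpha_z^2)^{1/2}$. A global spin rotation therefore splits $H$ into

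$$h=aS+bS^{-1}+V\cos2\pi(\theta+n\alpha),\qquad a=J_R+i\lambda,\quad b=J_L-i\lambda,$$

and its complex conjugate. Define

$$\tau=\sqrt{ab},\qquad w=V/2,\qquad q_0=\ln|a/\tau|>0,\qquad L=\ln(w/|\tau|).$$

The imaginary gauge transformation [3] gives

$$\psi_n(t):=(e^{-iht})_{n0}=(a/\tau)^n\varphi_n(t),\qquad \varphi(t)=e^{-iTt}\delta_0, \tag{2}$$

where $T=\tau(S+S^{-1})+2w\cos2\pi(\theta+n\alpha)$ is an almost Mathieu operator. Its coupling is nonreal precisely when the RSO interaction is present, because $\operatorname{Im}\tau^2=\lambda(J_L-J_R)$.

The usual criterion $L=q_0$ [4] gives

$$V_c=2\sqrt{J_R^2+\alpha_y^2+\alpha_z^2}. \tag{3}$$

For the parameters of Ref. [12], this equals $2.236$, $2.375$ and $3.130$, in agreement with the values $2.24$, $2.37$ and $3.13$ found there. Related critical points were studied in Ref. [13], and we claim no novelty for Eq. (3).

### B. The top of the energy spectrum

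Let $K$ be the spectrum of $T$, which is independent of $\theta$, and let $\gamma=\max_K\operatorname{Im}E$. We call a point of a set *highest* if it maximizes the imaginary part. The transfer matrices of $T$ and of its Aubry dual are

$$R_E(\theta)=\begin{pmatrix}\frac{E-2w\cos2\pi\theta}{\tau}&-1\\1&0\end{pmatrix},\qquad M_E(x)=\begin{pmatrix}\frac{E-2\tau\cos2\pi x}{w}&-1\\1&0\end{pmatrix}.$$

Denote their Lyapunov exponents by $\Lambda(E)$ and $g(E)$, and put $\Lambda_0=\max(0,L)$. The following consequence of Avila's theory [14] is derived in Appendix A.

**Lemma 1.** *The function $\Lambda$ is continuous and even, and $\Lambda=g+L$. One has $\Lambda\ge\Lambda_0$, with equality exactly on $K$. For a probability measure $\nu$ on $K$,*

$$\Lambda(E)=\int\ln|E-E'|\,d\nu(E')-\ln|\tau|,\qquad \int E'^2\,d\nu=2(\tau^2+w^2). \tag{4}$$

In particular, $\gamma>0$ whenever $\lambda>0$. The central spectral result is the following.

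**Theorem 1.** *Let $w>|\tau|$ and $\tau^2\notin\mathbb R$. Then $K$ has finitely many highest points $E_j$. Each is an eigenvalue of $T$ at a phase $\vartheta_j$ with $2\vartheta_j\in\alpha\mathbb Z+\mathbb Z$. Moreover, with the principal square root,*

$$g(E_j+z)=\operatorname{Re}\sqrt{\kappa_jz}+O(|z|^{3/2}),\qquad \operatorname{Im}\kappa_j<0. \tag{5}$$

Thus the spectrum reaches its top along a thin cusp that is not horizontal.

The proof, in Appendix B, compares two symmetries. At a highest point, the measure $\nu$ lies below, so $g$ grows faster upwards than downwards. At every spectral point other than a tilted square-root edge, the transfer matrices would force the two growth rates to agree. This idea was suggested by the symmetry property of sets of minimal capacity [15].

### C. Open boundaries and the skin effect

The gauge transformation also applies to an open chain of $N$ sites. It corrects two interpretations in Ref. [12].

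First, for $\lambda=0$ the open chain is similar to a real symmetric matrix. Its spectrum is therefore real for every $N$, and the reported size dependence is not a property of the model. For $\lambda>0$ and $N\ge2$, the spectrum is nonreal, since $\operatorname{Im}\operatorname{tr}T^2=2(N-1)\operatorname{Im}\tau^2\neq0$.

Second, spin-summed densities depend on $\alpha_y,\alpha_z$ only through $\lambda$. The participation ratio of Ref. [12] takes fourth powers of the two spin components separately. For an eigenstate in either spin sector, this introduces the factor $\frac12(1+\alpha_y^2/\lambda^2)$. Its decrease with $\alpha_z$ at fixed $\lambda$ therefore reflects the spin basis.

## III. LONG-TIME DYNAMICS OF A SINGLE-SITE EXCITATION

We release a particle at site $0$ with any spin. Let $P_t(n)$ be its normalized, spin-summed distribution, and let $\sigma(t)^2=\sum_nn^2P_t(n)$.

For $V<V_c$, let $v_-$ and $v_+$ be the smallest and largest values of

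$$\left(\frac{\partial\Lambda}{\partial\operatorname{Im}E}\right)^{-1} \tag{6}$$

over the highest points of the curve $\Lambda(E)=q_0$. They coincide if that point is unique.

**Theorem 2.** *The following statements hold for every $\theta$.*

*(a) If $V<V_c$, then $0<v_-\le\liminf\sigma(t)/t\le\limsup\sigma(t)/t\le v_+$.*

*(b) Let $\lambda=0$. Then $v_-\ge\frac4\pi\,|V/2-\sqrt{J_LJ_R}|$ for $V<V_c$, while $\sigma(t)/t\to0$ for $V>V_c$.*

*(c) Let $\lambda>0$. For $V$ sufficiently close to $V_c$ from below,*

$$c\,(V_c-V)\le v_-\le v_+\le C\,(V_c-V).$$

*For $V\ge V_c$, one has $\sigma(t)/t\to0$.*

*The following statements hold for $\lambda>0$, almost every $\theta$, and all sufficiently large $t$.*

*(d) If $V=V_c$, then $t^{1/2-\varepsilon}\le\sigma(t)\le Ct^{1/2}\ln^2t$ for each fixed $\varepsilon>0$.*

*(e) If $V>V_c$, then $c\,t^{1/3}/\ln^2t\le\sigma(t)\le Ct^{1/3}$.*

The distribution $P_t$ is a mixture of the distributions in the two spin sectors. Their Lyapunov exponents are related by $E\mapsto-\bar E$, so they have the same $\gamma$ and $v_\pm$. The proofs apply equally to both sectors, and we give them for $h$.

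### A. Spreading velocity and the order of the transition

Define

$$f_t(q)=\frac1t\ln\|e^{qn}\varphi(t)\|,\qquad \Gamma(q)=\max\{\operatorname{Im}E:\Lambda(E)\le\max(|q|,\Lambda_0)\}.$$

**Lemma 2.** *For every real $q$, $\limsup f_t(q)\le\Gamma(q)$. For $q>\Lambda_0$, $f_t(q)\to\Gamma(q)$.*

*Proof.* Write $\varphi(t)$ as a contour integral of $e^{-iEt}G(E)\delta_0$, where $G(E)=(E-T)^{-1}$. Choose a contour that encloses the set defining $\Gamma(q)$ and lies below the height $\Gamma(q)+\varepsilon$. On it, $G_{n0}$ decays at an exponential rate larger than $|q|$. This proves the upper bound.

Let $q>\Lambda_0$, so that $\Gamma(q)>\gamma$. Above the height $\gamma$, Eq. (4) shows that $\Lambda$ has positive vertical derivative. The level curve is thus an analytic arc near each highest point. The zeros of $G_{00}$ are isolated in this region, so we can choose $E$ with $\Lambda(E)=q$, $\operatorname{Im}E>\Gamma(q)-\varepsilon$ and $G_{00}(E)\ne0$.

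The solution of $T\chi=E\chi$ that decays at $-\infty$ then has $\chi_0\ne0$ and $|\chi_n|\le e^{qn+o(|n|)}$. Since $T$ equals its transpose,

$$\sum_n\chi_n\varphi_n(t)=e^{-iEt}\chi_0. \tag{7}$$

The exponential series for $e^{-iTt}$ shows that sites with $|n|>Ct$ contribute negligibly. The Cauchy-Schwarz inequality now gives the lower bound. ∎

Each $f_t$ is convex, so $\Gamma$ is convex on $[\Lambda_0,\infty)$. By Eq. (2),

$$\sum_ne^{2sn}P_t(n)=\exp\{2t[f_t(q_0+s)-f_t(q_0)]\}. \tag{8}$$

*Proof of (a).* The condition $V<V_c$ means $q_0>\Lambda_0$. By Lemma 2, Eq. (8) and Markov's inequality, $n/t$ concentrates with exponential tails between the left and right derivatives of $\Gamma$ at $q_0$.

Near a highest point, the level curve is a graph $\operatorname{Im}E=y(\operatorname{Re}E,q)$, and $\partial_qy$ is given by Eq. (6). The one-sided derivatives of $\max y$ are therefore $v_\pm$. ∎

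*Proof of (b).* Now $K$ is real, and its Lebesgue measure is $|K|=4|w-\tau|$ [16]. We may assume $|K|>0$. For $y>0$, Eq. (4) gives

$$\int_{\mathbb R}[\Lambda(x+iy)-\Lambda(x)]\,dx=\pi y,$$

with a nonnegative integrand. Some $x\in K$ therefore satisfies $\Lambda(x+iy)\le\Lambda_0+\pi y/|K|$. Hence $\Gamma(\Lambda_0+s)\ge|K|s/\pi$. Since $\Gamma(\Lambda_0)=0$, convexity gives $v_-\ge|K|/\pi$.

For $V>V_c$, the function $\Gamma$ vanishes near $\pm q_0$. Also $\|e^{q_0n}\varphi\|\,\|e^{-q_0n}\varphi\|\ge\|\varphi\|^2=1$. Thus $f_t(q_0)\to0$, and Eq. (8) gives zero velocity. ∎

Part (b) proves the discontinuity found in Ref. [5]. For $J_R=1$ and $J_L=1/2$, the jump is at least $0.37$.

With RSO interaction, Eq. (5) implies that the level curve $g=s$ rises only by $O(s^2)$ above the top of $K$. Its derivative with respect to $s$, which is the velocity, then vanishes linearly. Appendix C makes this argument uniform in $V$ and proves (c).

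### B. Jumps in the localized regime

For $V>V_c$ we can also locate the packet. Set $\beta_j=\operatorname{Im}(1/\kappa_j)>0$, and assign to each site $m$ the cost

$$\Phi_{j,m}(t)=L|m|-q_0m+4\beta_jt\sin^2\pi(\theta-\vartheta_j+m\alpha),\qquad \mathcal F(t)=\min_{j,m}\Phi_{j,m}(t). \tag{9}$$

The first two terms measure the small initial overlap with a distant state. The last measures its deficit in growth rate. This is the balance proposed in Refs. [9,10], with its coefficients now identified.

**Theorem 3.** *Let $\lambda>0$ and $V>V_c$. For almost every $\theta$,*

$$\ln\|\psi(t)\|=\gamma t-(1+o(1))\mathcal F(t).$$

*Fix $0<\delta<1/2$. Apart from a probability smaller than every power of $1/t$, the packet lies within $\delta|m|$ of sites $m$ for which $\Phi_{j,m}\le(1+\delta)\mathcal F$ for some $j$. All these sites satisfy $c\,t^{1/3}/\ln^2t\le|m|\le Ct^{1/3}$.*

Appendix D proves this theorem and part (e). For these phases, hyper-diffusion can only be a transient, and the packet reaches no final equilibrium.

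At $V=V_c$, the overlap cost $(L-q_0)m$ vanishes to the right of the origin, and a Gaussian cost of order $m^2/t$ takes its place. Appendix E proves the resulting diffusive law (d).

## IV. CONCLUSIONS

The RSO interaction changes the dynamical transition of the asymmetric AAH chain from discontinuous to continuous. It does so by replacing a real spectrum with one whose highest points are tilted square-root edges. The same edges produce the exponents $1/2$ at the transition and $1/3$ beyond it.

The results are asymptotic. We do not estimate crossover times, and the constants need not be uniform as $\lambda\to0$. The velocity statements cover every phase, but the two sub-ballistic laws exclude a set of measure zero. That set contains $2\theta\in\alpha\mathbb Z+\mathbb Z$, and hence the particular phase simulated in Ref. [12]. Some exclusion is to be expected, since at $\theta=\vartheta_j$ a single localized eigenstate has the maximal growth rate.

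## APPENDIX A: STANDARD TOOLS AND THE LYAPUNOV EXPONENT

We use five facts. The first three concern analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation.

**(F1)** A cocycle is uniformly hyperbolic if and only if it has no nonzero bounded orbit [17]. Consequently, $R_E$ is uniformly hyperbolic exactly when $E\notin K$, and then $G(E)$ decays at every rate below $\Lambda(E)$. For $E\in K$, there is a bounded solution at some real phase. By Aubry duality, $M_E$ is also uniformly hyperbolic exactly when $E\notin K$.

**(F2)** The Lyapunov exponent is convex and piecewise linear in the imaginary part of the phase, with slopes in $2\pi\mathbb Z$. If it is positive and affine near zero, the cocycle is uniformly hyperbolic. It is harmonic in $E$ on the uniformly hyperbolic set [14].

**(F3)** Products of $k$ matrices have norm at most $C_\varepsilon e^{(\text{exponent}+\varepsilon)k}$, uniformly in the phase [18]. By submultiplicativity, the bound persists for sufficiently close energies.

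**(F4)** For $\alpha$ of bounded type, Koksma's inequality [19] gives

$$\Big|\sum_{j<k}f(x+j\alpha)-k\int f\Big|\le C\operatorname{Var}(f)\ln k\qquad(k\ge2).$$

Apply this to $\ln|2\sin\pi x|$, truncated at distance $c/k$ from its singularity. It shows that $\prod_{j<k}|2\sin\pi(x+j\alpha)|\le e^{C\ln^2k}$. The product is at least $e^{-C\ln^2k}$ if all $\|x+j\alpha\|_{\mathbb T}\ge c/k$. Splitting the product allows one factor to be omitted.

**(F5)** Perturbing a constant invertible diagonal $2\times2$ cocycle by $O(\epsilon)$ changes its exponent by $O(\epsilon)$. The upper bound is immediate. For the lower bound, use an invariant cone if the diagonal moduli differ by more than $C\epsilon$, and the determinant otherwise. For a general constant matrix, triangularization and rescaling give an error $O(\epsilon^{1/2})$.

*Proof of Lemma 1.* At a large imaginary phase $y$, the exponent of $R_E$ equals $L+2\pi|y|$. By (F2), it equals $\max(\Lambda,L+2\pi|y|)$ for all $y$. Thus $\Lambda\ge\Lambda_0$, and strict inequality implies $E\notin K$. The same argument applies to $g+L$.

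Both functions are subharmonic and attain their minimum $\Lambda_0$ on $K$, so they are continuous there. They are harmonic elsewhere. Their difference vanishes on $K$ and at infinity, and hence everywhere. Off $K$, both $\Lambda$ and $g$ are positive, so $\Lambda>\Lambda_0$.

The Riesz representation gives the first part of Eq. (4), and $\theta\mapsto\theta+1/2$ gives evenness. For large $E$, the ratio $\mu_n=\tau u_{n+1}/u_n$ of the growing solution obeys

$$\mu_n=E-2w\cos2\pi(\theta+n\alpha)-\tau^2/\mu_{n-1}.$$

The phase average of $\ln\mu_n$ is $\ln E-(\tau^2+w^2)/E^2+O(E^{-3})$. This gives the second moment. ∎

## APPENDIX B: PROOF OF THE SQUARE-ROOT EDGE

Let $E_*$ be a highest point of $K$. The measure $\nu$ is symmetric and is not supported on $\mathbb R$. It therefore has positive mass strictly below the height $\gamma$. For small $y>0$, Eq. (4) gives

$$g(E_*+iy)-g(E_*-iy)=\frac12\int\ln\left(1+\frac{4y(\gamma-\operatorname{Im}E')}{|E_*-iy-E'|^2}\right)d\nu\ \ge\ cy. \tag{B1}$$

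By (F1), there is a solution of $Tu=E_*u$ at a real phase $\vartheta$. After a translation and rescaling, $u_0=1$ and $|u_n|\le2$.

### 1. Decay of the bounded solution

We adapt Jitomirskaya's interpolation argument [20] to complex hopping. Let $k$ be large and odd. The determinant of $E_*-T$ on the $k$ sites centred at $s$ is a polynomial in $2\cos2\pi(\vartheta+s\alpha)$. It has degree $k$ and leading coefficient $(-w)^k$.

Fix $s_0\ge0$ and take the centres $s_0<s\le s_0+k+1$. Suppose that

$$\|2\vartheta+j\alpha\|_{\mathbb T}\ge c/k\qquad(2s_0<j\le2s_0+2k+2). \tag{B2}$$

The distance between two interpolation nodes is

$$|2\sin\pi(s-s')\alpha|\;|2\sin\pi(2\vartheta+(s+s')\alpha)|.$$

Lagrange's formula for the leading coefficient and (F4) show that one of these determinants has modulus at least $w^ke^{-o(k)}$. By (F3), the determinant on any interval $I$ is at most $w^{|I|}e^{o(|I|)}$. For $n$ in the selected box, Cramer's rule then gives

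$$|u_n|\le e^{o(k)}\sum_{n'}e^{-L|n-n'|}|u_{n'}|, \tag{B3}$$

where $n'$ runs over the two sites adjacent to the box.

Since $u_0=1$, the origin cannot lie in this box at distance $k/30$ or more from both ends. The left end thus lies between $-k/30-O(1)$ and $k/2+O(1)$. Every $n$ with $|n-3k/4|\le2$ is consequently inside the box, and both $n'$ satisfy $|n-n'|\ge n/4$. The same argument works for negative $n$.

### 2. The phase is resonant

Suppose that $2\vartheta\notin\alpha\mathbb Z+\mathbb Z$. The positive sequence $d(r)=\min_{|j|\le r}\|2\vartheta+j\alpha\|_{\mathbb T}$ tends to zero. Whenever $d(r+1)<d(r)$, subtracting the two minimizers gives $d(r)\ge c/r$. Hence there are arbitrarily large $N$ with

$$\|2\vartheta+j\alpha\|_{\mathbb T}\ge c/N\qquad(|j|\le4N). \tag{B4}$$

By Eq. (B3), $u_{\pm N}$ and $u_{\pm(N+1)}$ are $O(e^{-cN})$.

Put $f(x)=\sum_{|n|\le N}u_ne^{2\pi inx}$. Let $B(x)$ have the two columns

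$$\big(e^{\pm2\pi i\vartheta}f(\pm x),\ f(\pm(x-\alpha))\big)^T.$$

For real $x$, we have $\|B\|\le CN$, and the eigenvalue equation gives

$$M_{E_*}(x)B(x)=B(x+\alpha)\Theta+O(e^{-cN}),\qquad\Theta=\operatorname{diag}(e^{2\pi i\vartheta},e^{-2\pi i\vartheta}). \tag{B5}$$

We claim that $\|B^{-1}\|\le e^{o(N)}$. Let $v=(v_+,v_-)^T$ be a unit vector. Since $g(E_*)=0$, iteration of Eq. (B5) and (F3) give

$$\|B(x+j\alpha)\Theta^jv\|\le e^{o(N)}\big(\|B(x)v\|+e^{-cN}\big)\qquad(0\le j\le4N+1).$$

The first component on the left is a linear combination of the sequences $Z_{\pm,n}^j$, where $Z_{\pm,n}=e^{\pm2\pi i(\vartheta+n\alpha)}$ and $|n|\le N$. The coefficient of $Z_{\pm,0}^j$ has modulus $|v_\pm|$.

Consider the monic polynomial whose zeros are all these nodes except $Z_{+,0}$. By (F4), it is at most $e^{o(N)}$ on the unit circle, so its coefficients obey the same bound. By (F4) and Eq. (B4), its modulus at $Z_{+,0}$ is at least $e^{-o(N)}$. Using its coefficients to combine the preceding inequalities, and doing the same for $Z_{-,0}$, gives

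$$|v_\pm|\le e^{o(N)}\big(\|B(x)v\|+e^{-cN}\big).$$

This proves the claim.

Equation (B5) shows that $\det B(x+\alpha)-\det B(x)$ is exponentially small. Since $\det B$ is a trigonometric polynomial of degree at most $2N$, it is constant up to $O(e^{-cN})$. Therefore, for $|z|\le1$,

$$B(x+\alpha)^{-1}M_{E_*+z}(x)B(x)=\Theta+zW(x)+O(e^{-cN}),$$

where $W$ has degree at most $2N$ and norm at most $e^{o(N)}$.

Let $W_0=\Theta\operatorname{diag}(d_1,d_2)$ be the diagonal part of the mean of $W$. By Eq. (B4), the equation $Y(x+\alpha)\Theta-\Theta Y(x)=W(x)-W_0$ has a solution with $\|Y\|\le e^{o(N)}$.

Take $z=\pm iy$ with $y=e^{-cN/2}$. Conjugation by $I+zY$ reduces the cocycle to $\Theta+zW_0+O(y^2e^{o(N)})$. The mean of its log-determinant has zero real part, so $\operatorname{Re}z(d_1+d_2)=o(y)$. By (F5),

$$g(E_*\pm iy)=|\operatorname{Re}(iyd_1)|+o(y).$$

This contradicts Eq. (B1). Hence $2\vartheta=k_*\alpha\pmod1$ for some integer $k_*$.

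### 3. The normal form

For a sufficiently large fixed $s_0$, condition (B2) now holds for every large $k$. If $|u_n|\le Ce^{-r|n|}$ with $0\le r<L$, Eq. (B3) improves $r$ to $r+(L-r)/5$. Thus $u$ decays at every rate below $L$. The function $f(x)=\sum_nu_ne^{2\pi inx}$ is analytic in the strip $|\operatorname{Im}x|<L/2\pi$.

We pass from this eigenvector to a conjugacy, as in Ref. [21]. The vector $U(x)=(e^{2\pi i\vartheta}f(x),f(x-\alpha))^T$ satisfies

$$M_{E_*}(x)U(x)=e^{2\pi i\vartheta}U(x+\alpha).$$

It has no zero, since a zero would propagate along a dense orbit and force $f=0$. By the Bézout identity for analytic functions on an annulus, $U$ is the first column of a periodic analytic matrix $B$ with $\det B=e^{-2\pi ik_*x}$.

Conjugation by $B$ gives an upper triangular matrix with both diagonal entries equal to $e^{2\pi i\vartheta}$. Adding a suitable analytic multiple of $U$ to the second column makes the off-diagonal entry constant. This only requires division of Fourier coefficients by $e^{2\pi ij\alpha}-1$. The conjugated matrix is then $e^{2\pi i\vartheta}J$, with $J$ constant and unipotent.

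Now replace $E_*$ by $E_*+z$ and $w$ by $we^{-\eta}$. For $j\neq0$, the map $Y\mapsto e^{2\pi ij\alpha}YJ-JY$ has an inverse that is polynomially bounded in $j$. We can therefore remove the nonconstant Fourier modes order by order in $(z,\eta)$. After finitely many steps we have a conjugacy $B$, analytic also in $(z,\eta)$, such that on every closed substrip

$$B(x+\alpha)^{-1}M(x)B(x)=e^{2\pi i\vartheta}\big[A(z,\eta)+F(x;z,\eta)\big],\qquad F=O\big((|z|+|\eta|)^{12}\big). \tag{B6}$$

Here $A(0,0)=J$. Averaging the log-determinant shows that $\det A=1$ up to the same order, so we may normalize $\det A=1$.

Put $\zeta=\operatorname{tr}A-2$. By (F5),

$$g=\operatorname{Re}\sqrt{\zeta(z,\eta)}+O\big((|z|+|\eta|)^{3/2}\big). \tag{B7}$$

Write $\zeta(z,0)=\kappa z+O(z^2)$. If $\kappa=0$, then $g(E_*+z)$ is even in $z$ up to $O(|z|^{3/2})$, which contradicts Eq. (B1). Thus $\kappa\neq0$, and the expansion in Eq. (5) holds. Equation (B1) then forces $\operatorname{Re}\sqrt{i\kappa}>\operatorname{Re}\sqrt{-i\kappa}$, which means $\operatorname{Im}\kappa<0$.

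It follows that $g(E_*+z)>0$ for small $z\ne0$ with $\operatorname{Im}z\ge0$. The highest points are therefore isolated, and finite in number by compactness. This proves Theorem 1. ∎

## APPENDIX C: THE VELOCITY NEAR THE TRANSITION

Apply Eq. (B7) at $V=V_c$, and set $\eta=\ln(V_c/V)>0$. At potential $V$, we have $q_0=L+\eta$.

Near each $E_j$, the function $\zeta(\cdot,\eta)$ has a simple zero $z_j(\eta)=O(\eta)$. With $z'=z-z_j(\eta)$,

$$g=\operatorname{Re}\sqrt{\kappa_jz'}+O\big((|z'|+\eta)^{3/2}\big).$$

If $g\le2\eta$ and $\operatorname{Im}z'\ge0$, this forces $|z'|=O(\eta^2)$. Outside fixed neighbourhoods of the $E_j$, the set $\{g\le2\eta\}$ stays a fixed distance below the top, by stability of uniform hyperbolicity.

Parametrize the parabola $\operatorname{Re}\sqrt{\kappa z'}=s$ by $z'=(s+iy)^2/\kappa$. Its greatest height is $s^2/|\operatorname{Im}\kappa|$. Uniformly for $\eta/2\le s\le2\eta$, we obtain

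$$\Gamma(L+s)=\max_j\left[\operatorname{Im}\big(E_j+z_j(\eta)\big)+\frac{s^2}{|\operatorname{Im}\kappa_j|}\right]+o(\eta^2).$$

By convexity, $v_\pm$ lie between the difference quotients over $[\eta/2,\eta]$ and $[\eta,2\eta]$. Both quotients are of order $\eta$, which proves the first statement of (c).

For fixed $V\ge V_c$, the same calculation gives $\Gamma(L+s)=\gamma+O(s^2)$. Since $q_0\le L$, convexity gives

$$f_t(q_0)\ge f_t(L+s)-\frac{L+s-q_0}{s}\,[f_t(L+2s)-f_t(L+s)].$$

Letting $t\to\infty$ and then $s\to0$ shows that $f_t(q_0)\to\gamma$. Also $\limsup f_t(q_0\pm s)\le\gamma+O(s^2)$. Equation (8) now gives $\sigma(t)/t\to0$. ∎

## APPENDIX D: THE LOCALIZED REGIME

We work near one $E_j$, omit its index, and set $\eta=0$. Subsections 1 and 2 only require $w>|\tau|$ and $\lambda>0$.

### 1. Resolvent and contour

Under the Fourier transform, multiplication by $e^{2\pi i(\theta+n\alpha)}$ becomes $(\mathcal Uf)(x)=e^{2\pi i\theta}f(x+\alpha)$. The equation $(E-T)f=f_1$ is equivalent to

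$$(M_E-\mathcal U)(f,\mathcal U^{-1}f)^T=(f_1/w,0)^T.$$

Substituting Eq. (B6) gives

$$G(E_j+z)=X(z)\,[A(z)-\Omega+F(z)]^{-1}\,Y(z). \tag{D1}$$

Here $\Omega=\operatorname{diag}(e^{2\pi iy_n})$ with $y_n=\theta-\vartheta+n\alpha$, and

$$X=e_1^TB,\qquad Y=w^{-1}e^{-2\pi i\vartheta}B(\cdot+\alpha)^{-1}e_1.$$

On the lattice, $X$, $Y$ and $F$ are convolutions whose kernels decay at every rate below $L$. For small $\varepsilon>0$ we use the algebra norm

$$\|X\|_\varepsilon=\sup_n\sum_{n'}e^{(L-\varepsilon)|n-n'|}|X_{nn'}|.$$

The inverse of $A-\Omega$ is diagonal in the site index. Its blocks satisfy

$$\|D_n(z)\|\le\frac{C}{|\zeta+p_n|},\qquad p_n=4\sin^2\pi y_n, \tag{D2}$$

and have poles only at $\zeta=-p_n$. We use $\zeta$ as a local coordinate. For small real $\zeta$, $\operatorname{Im}z=\beta\zeta+O(\zeta^2)$.

Choose $\omega<\pi$ so close to $\pi$ that $\operatorname{Im}(e^{\pm i\omega}/\kappa_j)<0$ for all $j$. For small $\zeta\neq0$ with $|\arg\zeta|\le\omega$, the Neumann series in $F$ converges, and $\|G\|_\varepsilon\le C/|\zeta|$.

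Our contour around $K$ follows the line $\operatorname{Im}E=\gamma-c_1$, with $c_1$ small and fixed, and closes below $K$. Near each $E_j$, it leaves this line at the points with $\arg\zeta=\pm\omega$. It passes above $K$ along two straight $\zeta$-segments meeting at a small real vertex $\zeta_v$. On these segments, $\operatorname{Im}z$ is largest at the vertex.

The rest of the contour contributes at most $Ce^{(\gamma-c_1)t-L|n|}$ to $\varphi_n(t)$. Taking $\zeta_v=1/t$ also gives $\|\varphi(s)\|\le Cte^{\gamma s}$ for $0\le s\le t$.

### 2. The admissible phases

By the Borel-Cantelli lemma, almost every $\theta$ satisfies

$$\|2\theta+k\alpha\|_{\mathbb T}\ge\frac{c}{(|k|+2)\ln^2(|k|+2)}\qquad(k\in\mathbb Z). \tag{D3}$$

Since $2\vartheta\in\alpha\mathbb Z+\mathbb Z$, the blocks $D_n(0)$ then grow at most polynomially. Thus

$$\xi^*=X(0)(J-\Omega)^{-1}Y(0)\delta_0$$

is an exponentially decaying solution of $(E_j-T)\xi^*=\delta_0$.

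We claim that $\xi^*_0\ne0$ for almost every $\theta$. If $\xi^*_0=0$, one half-line carries a nonzero decaying solution that vanishes at the origin. Suppose this happens, say on the right, for a set of phases of positive measure.

By recurrence, for some $k\ge2$ there is a positive-measure set of $\theta$ such that both $\theta$ and $\theta+k\alpha$ have this property. A decaying solution is unique up to a factor, so it vanishes at both $0$ and $k$. Hence $\det(E_j-T)|_{[1,k-1]}=0$ on a set of positive measure. This is impossible for a nonzero trigonometric polynomial.

From now on, $\theta$ satisfies Eq. (D3), and $\xi_0^*\ne0$ for each $j$.

### 3. Upper bound

Expand Eq. (D1) in powers of $F$. Each term is a sum over lattice paths, and its only poles belong to sites visited by the path.

For a given path, let $p$ be the minimum of $t^{-1/2}$ and of all $p_m$ along it. Move the vertex of the contour to $\zeta_v=-p+1/t$. No pole is crossed. On the new segments,

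$$\|D_m\|\le\frac{C}{|\zeta-\zeta_v|+1/t}$$

for each visited site. Hence $|z|^{12}\|D_m\|$ is uniformly as small as we wish, provided that $c_1$ is small and $t$ is large.

A path from $0$ to $n$ that visits $m$ has length at least $|m|+|n-m|$. We use a small part of the exponential decay to sum over paths, and then multiply by $e^{q_0n}$. For $q_0<L$, this gives

$$|\psi_n(t)|\le Cte^{\gamma t}\sup_{j,m}e^{-\widetilde\Phi_{j,m}+\varepsilon|m|-(L-q_0-\varepsilon)|n-m|}+Ce^{(\gamma-c_1)t-(L-q_0)|n|}. \tag{D4}$$

Here $\widetilde\Phi$ is the cost in Eq. (9), with $p_m$ replaced by $\min(p_m,t^{-1/2})$.

### 4. Lower bound

Put $\ell=t^{1/3}$. Since $\alpha$ is of bounded type, some $0\le m\le\ell$ has $\|y_m\|_{\mathbb T}\le C/\ell$. Thus $\mathcal F\le C\ell$.

Consider any pair with $\Phi_{j,m}\le2\mathcal F$. It has $|m|\le C\ell$ and $p_m\le C\ell^{-2}$, so Eq. (D3) gives $|m|\ge c\ell/\ln^2t$. Every power of $t$ is therefore $e^{o(|m|)}$. We claim that

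$$\|\psi(t)\|\ge e^{\gamma t-\Phi_{j,m}-2\varepsilon|m|}. \tag{D5}$$

We take $m>0$; the other sign is treated in the same way.

*An approximate eigenvector.* Form $\Omega'$ from $\Omega$ by replacing the entries at $|n|>t$ with $-1$. Form $\Omega''$ by also replacing the entry at $m$. For $n\ne m$ and $|n|\le t$, Eq. (D3) gives

$$|p_n-p_m|=4|\sin\pi(y_n-y_m)\sin\pi(y_n+y_m)|\ge2t^{-3}.$$

On the disc $|\zeta+p_m|\le t^{-3}$, we thus have $\|(A-\Omega'')^{-1}\|_\varepsilon\le Ct^3$ and $\|F\|_\varepsilon\le Ct^{-8}$.

The Schur complement of $A-\Omega'+F$ onto site $m$ is $A-e^{2\pi iy_m}+O(t^{-8})$. By Rouché's theorem, it is singular at a point $\zeta=-p_m+O(t^{-8})$. The corresponding energy $E$ satisfies

$$t\operatorname{Im}E=\gamma t-\beta tp_m+o(1).$$

Let $\xi$ be the associated null vector, normalized by $|\xi_m|=1$, and put $\chi=X\xi$. Then $(M_E-\mathcal U)B\xi=O(e^{-ct})$. In particular, the second component of $B\xi$ is $\mathcal U^{-1}\chi+O(e^{-ct})$. Since $B$ is invertible, we obtain

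$$\|\chi\|\ge c,\qquad|\chi_n|\le Ce^{-(L-\varepsilon)|n-m|},\qquad\|(E-T)\chi\|\le Ce^{-ct}.$$

*Its overlap with the origin.* Some entry of $\chi$ within a bounded distance of $m$ has modulus at least $c$. By (F3),

$$|\chi_0|+|\chi_{-1}|\ge ce^{-(L+\varepsilon)m}.$$

To isolate $\chi_0$, set $\widetilde\xi=X(A-\Omega''+F)^{-1}Y\delta_0$ at the same energy. Its norm is at most $Ct^3$.

Moreover, $\widetilde\xi_0\to\xi_0^*\neq0$. Indeed, the terms containing $F$ are $O(t^{-2})$. In the leading term, dominated convergence applies to sites $|n|\le t^{1/6}$, where $p_n\gg|\zeta|$. The remaining sites contribute $O(t^3e^{-ct^{1/6}})$.

The error $(E-T)\widetilde\xi-\delta_0$ is bounded at site $n$ by $Ct^3e^{-(L-\varepsilon)(m+|n-m|)}$, apart from a vector of norm $O(e^{-ct})$. Green's identity on $n\le-1$ therefore gives

$$|\chi_0\widetilde\xi_{-1}-\chi_{-1}\widetilde\xi_0|\le Ct^3e^{-3(L-\varepsilon)m}.$$

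It follows that $|\chi_0|\ge ct^{-3}e^{-(L+\varepsilon)m}$.

*Its evolution.* By Duhamel's formula, Eq. (7) holds for $\chi$ up to $O(e^{(\gamma-c)t})$. The modulus of its left side is at most

$$\|e^{-q_0n}\chi\|\,\|\psi(t)\|\le Ce^{-q_0m}\|\psi(t)\|.$$

This proves Eq. (D5).

### 5. Comparison of the bounds

Since $\widetilde\Phi_{j,m}\ge(L-q_0)|m|$ and $\varepsilon$ is arbitrary, Eqs. (D4) and (D5) give the asymptotics of $\ln\|\psi(t)\|$.

Now take $\varepsilon\ll\delta$ and divide Eq. (D4) by $\|\psi(t)\|$. There are two kinds of terms.

- If $\Phi_{j,m}>(1+\delta)\mathcal F$, apply Eq. (D5) to a minimizer. The term is at most $e^{-c\mathcal F-c|n|}$.
- Otherwise, apply Eq. (D5) to the same pair $(j,m)$. The term is at most $e^{-c|n-m|}$ whenever $|n-m|>\delta|m|$.

Both $\mathcal F$ and these $|m|$ are at least $c\ell/\ln^2t$. This proves Theorem 3. The tails are exponential, so Theorem 2(e) follows too. ∎

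## APPENDIX E: THE CRITICAL POINT

Here $q_0=L$, so errors of the form $e^{\varepsilon|n|}$ are too large and we need a sharper estimate. Fix $0<\varepsilon<1/4$. Increase $\omega$ so that $\pi/[2(\pi-\omega)]\ge2/\varepsilon$, and let

$$\mathcal W=\{t^{-2}\le|\zeta|\le r_0,\ |\arg\zeta|\le\omega\}$$

with $r_0$ small. On $\mathcal W$, Eq. (B7) gives $g\ge c|\zeta|^{1/2}$. Let $R^{(n)}$ denote the $n$-step transfer matrix.

**Lemma 3.** *On $\mathcal W$, for $|n|\le t^2$,*

$$|G_{n0}|\le e^{-\Lambda(E)|n|+C\ln^3t},\qquad\|R^{(n)}\|\le e^{\Lambda(E)|n|+C\ln^3t}.$$

*Proof.* We use a telescoping argument in the spirit of the avalanche principle [22]. The projections on the stable and unstable lines, and their iterates, are expressed through entries of $G$. By Appendix D, the projections have norm at most $Ct^2$. The two lines contract, forwards and backwards respectively, by at least the factor $Ct^2e^{-Lk/2}$ in $k$ steps.

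Let $\mu(\theta)$ be the logarithm of the one-step stretching factor on the stable line, so that $\int\mu=-\Lambda$. Take $k=\lceil C\ln t\rceil$ with $C$ large. The inverse of $R^{(k)}$ is then dominated by its stable part. In the Hilbert-Schmidt norm, which is invariant under inversion in $SL(2,\mathbb C)$, this gives

$$\mu(\theta)=\ln\|R^{(k)}(\theta+\alpha)\|-\ln\|R^{(k+1)}(\theta)\|+O(t^{-2}).$$

The squared norms are real trigonometric polynomials of degree $O(k)$, with values in $[2,e^{Ck}]$. Their logarithms thus have variation $O(k^2)$. By (F4),

$$\sum_{i<n}\mu(\theta+i\alpha)=-n\Lambda+O(\ln^3t).$$

Together with the bounds on the projections, this proves both estimates for $n\geq0$. Reflection gives negative $n$. ∎

**The norm.** Take $\zeta=t^{-2}$, so that $g=O(1/t)$ and $\operatorname{Im}E\ge\gamma$. Dominated convergence in Eq. (D1) gives $G_{00}\to\xi_0^*\neq0$.

Let $\chi$ be the solution of $T\chi=E\chi$ with $\chi_n=G_{n0}$ for $n\le0$. Lemma 3 gives $|\chi_n|\le e^{Ln+C\ln^3t}$ for $|n|\le Ct$. Equation (7) then yields

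$$\|\psi(t)\|\ge e^{\gamma t-C\ln^3t}. \tag{E1}$$

**Large distances.** For $t^{1/2}\le n\le Ct$, choose the vertex $\zeta_v=(\delta n/t)^2$, with $\delta$ small and fixed. Along the detour, $g\ge c\delta n/t$ and $\operatorname{Im}z\le C(\delta n/t)^2$. Lemma 3 gives

$$|\psi_n(t)|\le e^{\gamma t-cn^2/t+C\ln^3t}+Ce^{(\gamma-c_1)t}.$$

Sites beyond $Ct$ are negligible by the exponential series. For $n<0$, we have $|\psi_n(t)|\le Cte^{\gamma t-L|n|}$. Comparison with Eq. (E1) proves the upper bound in (d).

**Small distances.** Put $N=t^{1/2-\varepsilon}$ and consider $|n|\le N$. In Eq. (D1), replace the entries of $\Omega$ at sites $|m|>4N$ by $-1$, and call the result $G'$.

By Eq. (D3), the remaining $p_m$ exceed $2\rho_0$, where $\rho_0=t^{-1+3\varepsilon/2}$. Hence

$$Q(\zeta)=e^{Ln}G'_{n0}$$

is analytic on $|\zeta|\le\rho_0$, and $\ln|Q|\le CN$ there.

On the part of this disc in $\mathcal W$, the resolvent identity gives $e^{Ln}|G_{n0}-G'_{n0}|\le e^{-LN}$. This is because every contribution to the difference travels a distance of at least $7N$. Lemma 3 therefore gives $\ln|Q|\le C\ln^3t$ on that part.

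The rest of the disc lies in a left-opening sector with vertex $\zeta_0=Ct^{-2}$ and half-angle $\pi-\omega$, whose sides lie in $\mathcal W$. The two-constants theorem in this sector gives

$$\ln|Q(\zeta)|\le C\ln^3t+CN\big(|\zeta-\zeta_0|/\rho_0\big)^{2/\varepsilon}.$$

Consequently, $\ln|Q|\le C\ln^3t$ on the whole disc $|\zeta|\le\rho_1=t^{-1+\varepsilon}$.

Take the contour with vertex $1/t$. Inside this last disc, replace $G$ by $G'$ and deform the contour to the chord joining its two endpoints. On the chord and on the rest of the detour, $\operatorname{Im}z\le-c\rho_1$. We obtain

$$|\psi_n(t)|\le e^{\gamma t-ct^{\varepsilon}+C\ln^3t}\qquad(|n|\le N).$$

By Eq. (E1), the probability in $|n|\le N$ tends to zero. Since $\varepsilon$ is arbitrary, this proves the lower bound in (d). ∎
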